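\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathscr E}
\newcommand{\V}{\mathscr V}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Sharp Conditions for the Spectral Gap of Kusuoka Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
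{\bf Abstract.} Johansson, \"Oberg and Pollicott obtained a spectral gap for
the transfer operator of a Kusuoka measure on the martingale Besov spaces
$L^2_\gamma$, under a strong form of irreducibility and for $\gamma$ close to
one. We determine which irreducible Kusuoka measures have such a gap: the
measure must be mixing, and each energy measure must be equivalent to it on
the support of that energy measure. Mixing alone is not enough, however fast.
For the Sierpi\'nski gasket we also find the exact range of $\gamma$, the
spectrum and the rate of convergence. This part uses Hecke operators.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and problems}
A Kusuoka measure \cite{Ku} is a shift invariant measure $\nu$ which gives a
cylinder the squared norm of a product of matrices. Its $g$-function may have
a dense set of discontinuities \cite{BHS}, so the transfer operator $L$ need
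not act on H\"older functions. Johansson, \"Oberg and Pollicott \cite{JOP}
used instead the space $L^2_\gamma$ of functions whose martingale differences
decay like $\gamma^n$ in $L^2(\nu)$. Their main theorem gives a spectral gap
on $L^2_\gamma$ under a quantitative irreducibility condition, \eqref{irred}
below, for $\gamma$ above a constant $\theta_2$. They remark that $\theta_2$
is not meant to be optimal, and they ask whether the threshold agrees with the
mixing rate $\theta_1$, which is $4/5$ for the Sierpi\'nski gasket.

Mixing has since become well understood. Morris \cite{Mo1} identified Kusuoka
measures with matrix equilibrium states \cite{FK}, and proved that the totally
ergodic ones are mixing; see \cite{Mo2} for $\psi$-mixing. Piraino \cite{Pi}
obtained exponential decay of correlations for H\"older functions from
finite-dimensional Perron--Frobenius theory, assuming only primitivity. Bessi
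\cite{Be} developed a matrix-valued Ruelle operator. These results do not
concern the action of $L$ on $L^2_\gamma$. We consider the two problems that
remain: to find the right hypothesis for the spectral gap, and to find the
right range of $\gamma$.

\subsection{Summary of the main results}
We solve the first problem for all irreducible systems, with singular matrices
allowed. The operator $L$ is quasi-compact on some $L^2_\gamma$ if and only if
every energy measure $\nu_h$ is equivalent to the restriction of $\nu$ to
$\supp\nu_h$. For $\gamma$ close to one, the spectrum is then the disc of
radius $\gamma$ together with the eigenvalues of a finite matrix. The
condition on $\nu_h$ is familiar in fractal analysis, where Hino \cite{Hi}
verified it for non-degenerate harmonic structures. It fails for some
$1$-dependent Kusuoka measures, so the spectral gap is strictly stronger than
exponential mixing.

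We solve the second problem for the Sierpi\'nski gasket. The critical value is
\[
\theta_*=\frac15\lim_{n\to\infty}\Big(\sum_{|\al|=n}\frac1{\nu(\al)}\Big)^{1/2n}
\in(0.732,\,0.753).
\]
For $\gamma\le\theta_*$ the operator $L$ is unbounded on $L^2_\gamma$. For
every $\gamma>\theta_*$ it has a spectral gap, and its powers converge at
exactly the rate $\max\{\gamma,4/5\}$. In particular, the true threshold lies
strictly below $\theta_1$.

\subsection{More results and the structure of the paper}
We also find the exact range of $\gamma$ in which $L$ is bounded, for all
invertible systems satisfying a rank condition. For a general system we do not
determine the exact range of the spectral gap, nor do we compare our threshold
with $\theta_2$.

Section 2 contains notation and examples, and section 3 the results. In
section 4 we study an auxiliary transfer operator on the projective line. The
gasket matrices are multiples of integer matrices of determinant $3$, which
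lets us dominate this operator by a Hecke operator, in the manner of Herz
\cite{He}. Quasi-compactness of such operators was proved by Bourgain
\cite{Bo} for certain measures close to the identity, and Kogler \cite{Ko}
used it to obtain local limit theorems of Bougerol's type \cite{Bg}.
Subsection 4.4 is a simple version of that step. Related negative moments of
the gasket matrices occur in the work of Tsougkas \cite{Ts}.

Section 5 contains the proofs of the main results, which do not use the
dilation of \cite{JOP}. We borrow three ideas there: the passage from
martingale convergence to exponential decay through submultiplicativity
\cite{BFPP}, Furstenberg's argument that stationary measures do not charge
subspaces \cite{Fu}, and the use of the Zariski closure to control several
norms at once \cite{BM}.

\section{The Kusuoka measure}

\subsection{Cylinders and function spaces}
Let $S$ be a finite set and let $T$ be the shift on $\X=S^{\ZZ_+}$. We
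identify a word $\al$, of length $|\al|$, with its initial cylinder set, and
write $[x]_n$ for the first $n$ symbols of $x$. Given an invariant probability
measure $\nu$, let $E_n$ be the conditional expectation given $[x]_n$. Put
$f^{(0)}=E_0f$ and $f^{(n)}=E_nf-E_{n-1}f$. For $0<\gamma<1$, the space
$L^2_\gamma$ has the norm
\begin{equation}\label{norm}
\|f\|_\gamma=\sum_{n\ge0}\gamma^{-n}\|f^{(n)}\|_2
\asymp\|f\|_2+\sum_{n\ge0}\gamma^{-n}\|f-E_nf\|_2 .
\end{equation}
We use $\|\cdot\|_\gamma$ for the operator norm too, and we complexify when
discussing spectra. The letters $c,C$ denote positive constants.

The transfer operator $L$ is the adjoint of $f\mapsto f\circ T$ on $L^2(\nu)$.
It is \emph{quasi-compact} on $L^2_\gamma$ if it is bounded there and has
essential spectral radius less than one. It has a \emph{spectral gap} if,
moreover, $\|L^m-E_0\|_\gamma\to0$ exponentially.

\subsection{Kusuoka measures and energy measures}
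Let $H$ be a real Hilbert space of dimension $d$. Let $A_s$, $s\in S$, be
operators on $H$, and $\E$ a positive definite operator of trace one, with
\[
\sum_sA_s^*\E A_s=\E,\qquad \sum_sA_sA_s^*=I .
\]
For $\al=\al_0\cdots\al_{n-1}$ put $A_\al=A_{\al_{n-1}}\cdots A_{\al_0}$. The
Kusuoka measure and the energy measure of $h\in H$ are given by
\[
\nu(\al)=\Tr(\E A_\al A_\al^*)\asymp\|A_\al\|^2,\qquad
\nu_h(\al)=\langle\E A_\al h,A_\al h\rangle .
\]
Throughout, the system is \emph{irreducible}: the $A_s$ have no common
invariant subspace other than $0$ and $H$. Then $\nu$ is ergodic
\cite{Ku,FK}. We exclude the trivial case in which $\nu$ has finite support.
The hypothesis of \cite{JOP} is that, for some $k$,
\begin{equation}\label{irred}
c_k=\min_F\sum_{|\al|=k}\Tr(\E A_\al FA_\al^*)^2>0,
\end{equation}
where $F$ runs over the symmetric operators with $\Tr(\E F)=0$ and
$\Tr(\E F^2)=1$.

The martingale $A_{[x]_n}^*\E A_{[x]_n}/\nu([x]_n)$ converges almost
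everywhere to an operator $Z(x)\ge0$ of trace one. For symmetric $F$ put
$\phi_F=\Tr(ZF)$, and let $\V\subset L^\infty(\nu)$ be the finite-dimensional
space of these functions. We have
$\int_\al\phi_F\,d\nu=\Tr(\E A_\al FA_\al^*)$, so $\phi_{hh^*}=d\nu_h/d\nu$.
Define
\[
L_\al f=L^{|\al|}(1_\al f),\qquad g_\al=L_\al1 .
\]
Then $L_\al f(x)=g_\al(x)f(\al x)$, and
\begin{equation}\label{branch}
L_{\al\be}=L_\be L_\al,\qquad \|L_\al f\|_1=\int_\al|f|\,d\nu,\qquad
L_\al\phi_F=\phi_{A_\al FA_\al^*}.
\end{equation}
The last identity is checked by integrating over cylinders. Let
$W\subset\V$ be the span of all $g_\al$. It is invariant under each $L_\al$,
and $L^mE_m$ has its range in $W$. The action of $L$ on $W$ is induced by the
matrix map $F\mapsto\sum_sA_sFA_s^*$.

\subsection{Examples}
\begin{example}[The Sierpi\'nski gasket]\label{exSG}
Take $H=\mathbb C$ as a real space, $\E=I/2$, $\zeta=e^{2\pi i/3}$, and
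\[
A_s=M_s/\sqrt{15},\qquad M_sv=2v+\zeta^s\bar v,\qquad s=0,1,2 .
\]
Each $M_s$ is symmetric, with eigenvalues $3$ and $1$. The three operators
$A_s^2$ span the symmetric operators. Hence $F\mapsto\phi_F$ is injective and
$\dim W=3$. For traceless symmetric $F$ we have $\sum_sA_sFA_s=\frac45F$, so
$L$ multiplies the functions of mean zero in $W$ by $4/5$.
\end{example}

\begin{example}[A $1$-dependent measure]\label{exbad}
Take $H=\RR^2$, $\E=I/2$, and the irreducible system
\[
A_0=\frac1{\sqrt{10}}\begin{pmatrix}2&0\\0&1\end{pmatrix},\quad
A_1=\frac1{\sqrt{10}}\begin{pmatrix}1&0\\0&2\end{pmatrix},\quad
A_2=\frac1{\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Every $A_\al A_\al^*$ is diagonal, and $\sum_sA_sFA_s^*=\Tr(\E F)I$ for
diagonal $F$. Thus $Lg_\al=\nu(\al)$, which says that cylinders separated by
one symbol are independent. The measures $\nu_{e_1}$ and $\nu_{e_2}$ have full
support. They are mutually singular, because
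\[
\sum_{|\al|=n}\sqrt{\nu_{e_1}(\al)\nu_{e_2}(\al)}
=\tfrac12\sum_{|\al|=n}|\det A_\al|=\tfrac12(9/10)^n .
\]
\end{example}

\section{Results}

\subsection{A criterion for the spectral gap}
\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every $h\in H$, the measure $\nu_h$ is equivalent to the
restriction of $\nu$ to $\supp\nu_h$.
\item[(b)] $L$ is quasi-compact on $L^2_\gamma$ for some $\gamma\in(0,1)$.
\item[(c)] There is $\theta<1$ such that, for every $\gamma\in(\theta,1)$, the
operator $L$ is bounded on $L^2_\gamma$, has essential spectral radius
$\gamma$, and has spectrum $\{|z|\le\gamma\}\cup\sigma(L|_W)$.
\end{enumerate}
Consequently, $L$ has a spectral gap on some $L^2_\gamma$ if and only if
{\rm(a)} holds and $\nu$ is mixing. It then has one for every
$\gamma\in(\theta,1)$.
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases, $L$ has a spectral gap on $L^2_\gamma$ for all
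$\gamma$ close to one.
\begin{enumerate}
\item[(i)] No two non-zero energy measures are mutually singular. This holds
under \eqref{irred}.
\item[(ii)] The $A_s$ are invertible and preserve no finite union of proper
non-zero subspaces.
\end{enumerate}
\end{corollary}

Write $\sigma_2(A)$ for the second largest singular value of $A$, and put
$\Theta_n=\sum_{|\al|=n}\sigma_2(A_\al)^2$.

\begin{theorem}\label{bounded}
Let $d\ge2$ and let the $A_s$ be invertible. If
$\sum_n\gamma^{-n}\Theta_n^{1/2}<\infty$, then $L$ is bounded on $L^2_\gamma$.
The converse holds when $\dim W=d(d+1)/2$.
\end{theorem}

\begin{remark}
In Example~\ref{exbad} we have $\Theta_n\le(9/10)^n$, so $L$ is bounded on
$L^2_\gamma$ for $\gamma^2>9/10$. Since (a) fails, it is never quasi-compact.
\end{remark}

\subsection{The sharp range for the Sierpi\'nski gasket}
\begin{theorem}\label{gasket}
For the Sierpi\'nski gasket the limit $\theta_*=\lim_n\Theta_n^{1/2n}$ exists,
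and
\[
0.732<\theta_*\le(2\sqrt2/5)^{1/2}<0.753 .
\]
If $\gamma\le\theta_*$, then $L$ is not bounded on $L^2_\gamma$. If
$\theta_*<\gamma<1$, then $L$ is bounded on $L^2_\gamma$ and
\begin{equation}\label{rate}
\max\{\gamma,\tfrac45\}^m\le\|L^m-E_0\|_\gamma\le
C_\gamma\max\{\gamma,\tfrac45\}^m,\qquad m\ge1 .
\end{equation}
For $\gamma\ge0.795$ the spectrum is $\{|z|\le\gamma\}\cup\{4/5,1\}$. For
$\theta_*<\gamma<0.795$ it contains this set, and any other point of it has
modulus at most $0.795$.
\end{theorem}

\begin{remark}
Since $\det A_s=1/5$, this $\theta_*$ is the one in the introduction. The
threshold in \cite{JOP} is $\theta_2=\inf_k(1-c_k)^{1/k}$. For the gasket,
$c_1=8/75$ and $c_k\le\max_{|\al|=k}\nu(\al)\le41/225$ for $k\ge2$. Hence
$\theta_2\ge67/75>0.893$.
\end{remark}

\section{The transfer operator on the projective line}

This section concerns the gasket. Put $B_s=M_s/\sqrt3\in SL_2(\RR)$, and form
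the products $B_\om$, $M_\om$ in the same order as $A_\om$. We represent the
projective line $\PP$ by unit vectors $v$ and give it normalised arc length.
Define
\[
P_tf(v)=\sum_s|B_sv|^{-t}f\Big(\frac{B_sv}{|B_sv|}\Big),\qquad P=P_1,
\]
and, for real $t$,
\[
N_n(t)=\|P_t^n1\|_\infty=\max_v\sum_{|\om|=n}|B_\om v|^{-t},\qquad
\lambda(t)=\lim_nN_n(t)^{1/n}=\inf_nN_n(t)^{1/n}.
\]
The function $\lambda$ is log-convex by H\"older's inequality. Write
$\Lambda=\lambda(1)$. Each of the three terms of $P$ is a unitary operator on
$L^2(\PP)$.

\begin{theorem}\label{proj}
We have $7.208\le\Lambda^2\le8$, $\lambda(2)<3.686$ and $\lambda(3)<5.58$.
Moreover,
\begin{equation}\label{llt}
c\,n^{-3/2}\Lambda^n\le\sum_{|\om|=n}\|B_\om\|^{-2}\le N_n(1),\qquad n\ge1.
\end{equation}
\end{theorem}

The upper bound in \eqref{llt} is immediate from $\|B_\om\|\ge1$. The rest of
the section proves the other assertions.

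\subsection{Numerical bounds}
The three numbers $q=|M_sv|^2=5+4\operatorname{Re}(\zeta^{-s}v^2)$ are the
roots of
\[
q^3-15q^2+63q=Q,\qquad Q=Q(v)=65+16\operatorname{Re}v^6\in[49,81].
\]
Equivalently, $81-Q=(q-3)^2(9-q)$. In increasing order they satisfy
$1\le q_1\le3\le q_2\le7\le q_3\le9$. Since $M_s^4=10M_s^2-9$, the vector
$v'=M_sv/|M_sv|$ has
\begin{equation}\label{next}
|M_sv'|^2=10-9/q,\qquad 81-Q(v')=(7-9/q)^2(9/q-1).
\end{equation}
Put $u_t(Q)=\sum_iq_i^{-t/2}$, so that $P_t1=3^{t/2}u_t(Q)$. The derivative
$u_t'(Q)$ is the second divided difference of $-\frac t2q^{-t/2-1}$ at
$q_1,q_2,q_3$. Hence $u_t$ is decreasing for $t>0$.

\emph{Upper bounds.} Let $0<\rho<1$, and let $f=1$ where $Q\le65$ and $f=\rho$
elsewhere. If $Q\le54$, then $q_2,q_3\ge6$, and by \eqref{next} the two
corresponding images have $Q(v')>65$. In that case
\[
3^{-t/2}P_tf\le(1-\rho)q_1^{-t/2}+\rho\,u_t(49)\le1+2\rho\,7^{-t/2}.
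\]
Treating $54<Q\le65$ and $Q>65$ by $f\le1$, we get
\[
3^{-t/2}\lambda(t)\le3^{-t/2}\sup\frac{P_tf}{f}
\le\max\{1+2\rho\,7^{-t/2},\ u_t(54),\ u_t(65)/\rho\}.
\]
We have $u_2=63/Q$, and $\rho=4/5$ gives $\lambda(2)\le129/35<3.686$. The
roots are $6,(9\pm3\sqrt5)/2$ at $Q=54$ and $5,5\pm2\sqrt3$ at $Q=65$. So
$u_3(54)<0.93$ and $u_3(65)<0.66$, and $\rho=2/3$ gives $\lambda(3)<5.58$.

\emph{Lower bound.} The formula
\[
u_1(Q)=\frac1\pi\int_0^\infty\sum_i\frac{1}{q_i+x}\,\frac{dx}{\sqrt x}
=\frac1\pi\int_0^\infty\frac{3x^2+30x+63}{x^3+15x^2+63x+Q}\,\frac{dx}{\sqrt x}
\]
shows that $u_1$ is convex. At $Q=81$ the roots are $3,3,9$, and
$\sqrt3\,u_1$ has value $a=2+1/\sqrt3$ and derivative
$-(18+\sqrt3)/1944<-1/100$. Thus $P1\ge a+(81-Q)/100$. Using this twice,
together with \eqref{next}, we obtain
\[
P^21\ge a^2+\tfrac1{100}\big[a(81-Q)+G(q_1)+G(q_2)\big],\qquad
G(q)=\sqrt{3/q}\,(7-9/q)^2(9/q-1)\ge0 .
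\]
Here $q_2=\frac12\big(15-q_1-\sqrt{3(q_1-1)(9-q_1)}\big)$. Both $q_2$ and
$81-Q$ decrease as $q_1$ increases. The following values are rounded down.
\[
\begin{array}{c|ccccccc}
q_1&1.3&1.5&1.65&1.8&2&2.25&3\\\hline
a(81-Q)&57.3&43.4&34.5&26.7&18.0&9.7&0\\
G(q_1)&0&7.0&14.3&20.6&26.7&31.1&32\\
G(q_2)&13.3&16.2&18.2&20.2&22.7&25.5&32
\end{array}
\]
For $q_1\le1.3$ the first term alone exceeds $57$. On $(9/7,9)$, the function
$G$ is log-concave in the variable $9/q$. So between adjacent columns each row
is at least the smaller of its two entries. The square bracket is therefore
always at least $56.6$, and $\Lambda^2\ge\min P^21\ge7.208$.

We fix the constants $r=1.954>3^{39/64}$ and $\kappa=3.686$. Since
$\Lambda^2\le\lambda(0)\lambda(2)=3\lambda(2)$, we have shown that
\begin{equation}\label{numbers}
r<\Lambda<\kappa,\qquad \lambda(2)<\kappa,\qquad r\kappa<\Lambda^2 .
\end{equation}

\subsection{Domination by Hecke operators}
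Let $\OO=\ZZ[\zeta]$, let $\mathbf G=SL_2(\RR)$, and let
$\Gamma\subset\mathbf G$ be the stabiliser of $\OO$, which is a conjugate of
$SL_2(\ZZ)$. The endomorphisms of $\OO$ of determinant $3^n$ form finitely
many cosets $\Gamma Y_j$. The Hecke operator
\[
\mathcal T_n\Phi(g)=\sum_j\Phi(3^{-n/2}Y_jg)
\]
on $L^2(\Gamma\backslash\mathbf G)$ preserves the constants and their
orthogonal complement. On the complement,
\begin{equation}\label{KS}
\|\mathcal T_n\|\le(n+1)\,3^{n(1/2+7/64)} .
\end{equation}
This is the bound of Kim and Sarnak \cite{KS} for Maass forms, combined with
Deligne's bound \cite{De} for holomorphic forms and the temperedness of the
continuous spectrum; see \cite{COU} for the formulation as an operator norm.

\begin{lemma}\label{hecke}
For every large $n$ there is $C_n$ such that
\[
\big\|(P^nf-C_n\|f\|_1)_+\big\|_2\le r^n\|f\|_2,\qquad 0\le f\in L^2(\PP).
\]
\end{lemma}

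\begin{proof}
\emph{Cosets.} Let $\mathfrak p=\sqrt{-3}\,\OO$. Modulo $\mathfrak p$ we have
$\zeta\equiv1$ and $\bar v\equiv v$. It follows that $M_s\OO=\mathfrak p$, and
that $M_sv\equiv v$ modulo $3\OO$ for $v\in\mathfrak p$. Also
$M_s\zeta^{2s}=3\zeta^{2s}$. So the kernel of $M_\om$ on $\OO/3\OO$ is the
line through $\zeta^{2\om_0}$, which determines $\om_0$. Cancelling
$M_{\om_0}$ and using induction, we see that the cosets $\Gamma M_\om$,
$|\om|=n$, are distinct.

The dual lattice of $\OO$ is $\frac23\mathfrak p$, and transposition reverses
words. Hence the lattices $M_\om\mathfrak p$ are also distinct for words of a
given length. As $M_{s\om}\OO=M_\om\mathfrak p$, each coset $Y\Gamma$ contains
$M_\om$ for at most three words $\om$.

\emph{An inequality on the group.} For $F\ge0$ on $\mathbf G$ put
\[
\mathcal PF(g)=\sum_{|\om|=n}F(B_\om g),\qquad
\widetilde F(g)=\Big(\sum_{\delta\in\Gamma}F(\delta g)^2\Big)^{1/2}.
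\]
Fix $g$. Let $F_j(\delta)=F(B_\om\delta g)$ if there is a word $\om$,
necessarily unique, with $M_\om\delta\in\Gamma Y_j$, and let $F_j(\delta)=0$
otherwise. The map $\delta\mapsto M_\om\delta\in\Gamma Y_j$ is at most three
to one, so $\|F_j\|_{\ell^2(\Gamma)}\le\sqrt3\,\widetilde F(3^{-n/2}Y_jg)$.
Since $\mathcal PF(\delta g)=\sum_jF_j(\delta)$, Minkowski's inequality gives
$\widetilde{\mathcal PF}\le\sqrt3\,\mathcal T_n\widetilde F$. We have
$\|\widetilde F\|_2=\|F\|_2$ and $\|\widetilde F\|_1\le\|F\|_1$. So by
Cauchy--Schwarz and \eqref{KS}, for $F,F'\ge0$,
\begin{equation}\label{group}
\langle\mathcal PF,F'\rangle
\le\sqrt3\,\langle\mathcal T_n\widetilde F,\widetilde{F'}\rangle
\le C_n\|F\|_1\|F'\|_1+\sqrt3\,(n+1)3^{39n/64}\|F\|_2\|F'\|_2 .
\end{equation}

\emph{Descent to $\PP$.} Write
$g=k\left(\begin{smallmatrix}e^y&0\\0&e^{-y}\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ with $k$ a
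rotation. Haar measure is $e^{2y}dk\,dy\,dx$. Left multiplication by $B_\om$
sends $(y,x)$ to $(y+y',x+x'e^{-2y})$, where $y'=\log|B_\om ke_1|$, and
$|x'|,|y'|\le b$ for some $b=b(n)$. Given $f,f'\ge0$ on $\PP$, take
\[
F(g)=e^{-y}f(ke_1)1_{[-b,3b]^2}(y,x),\qquad
F'(g)=e^{-y}f'(ke_1)1_{[0,2b]^2}(y,x).
\]
On the support of $F'$ we have $\mathcal PF(g)=e^{-y}P^nf(ke_1)$. Dividing
\eqref{group} by $4b^2$ gives, with a new $C_n$,
\[
\langle P^nf,f'\rangle\le C_n\|f\|_1\|f'\|_1
+2\sqrt3\,(n+1)3^{39n/64}\|f\|_2\|f'\|_2 .
\]
Now take $f'=(P^nf-C_n\|f\|_1)_+$.
\end{proof}

\subsection{A spectral gap on $L^2(\PP)$}
\begin{lemma}\label{L2}
The spectral radius of $P$ on $L^2(\PP)$ is $\Lambda$, and
$\Lambda\le2\sqrt2$. It is an algebraically simple eigenvalue with a strictly
positive spectral projection, and the rest of the spectrum lies in a smaller
disc.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the spectral radius. The quarter turn conjugates $B_s$ to
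$B_s^{-1}$, and hence $P$ to its adjoint. So $P^n$ has norm $N_n(1)$ on both
$L^1$ and $L^\infty$, and $\Lambda'\le\Lambda$.

For the converse we compare two estimates of
$\Lambda_q=\limsup_j\|P^j1\|_q^{1/j}$. For $q\ge2$ and $f\ge0$, Jensen's
inequality gives $(P^nf)^{q/2}\le N_n(1)^{q/2-1}P^n(f^{q/2})$. By
Lemma~\ref{hecke},
\[
\|P^nf\|_q^{q/2}\le N_n(1)^{q/2-1}
\big(r^n\|f\|_q^{q/2}+C_n\|f\|_{q/2}^{q/2}\big).
\]
Take $f=P^j1$, let $j\to\infty$ and then $n\to\infty$. This gives
$\Lambda_q\le\max\{\Lambda_{q/2},\Lambda(r/\Lambda)^{2/q}\}$. By induction,
\begin{equation}\label{up}
\Lambda_q\le\max\{\Lambda',\Lambda(r/\Lambda)^{2/q}\},\qquad q=2,4,8,\dots
\end{equation}

Next, use the metric $|v\wedge w|$ on $\PP$, which $B_\al$ multiplies by
$|B_\al v|^{-1}|B_\al w|^{-1}$. Write $|B_\om v|^{-1}$ as a product of $n$
one-step weights, each $\frac12$-H\"older, and telescope:
\begin{align*}
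|P^n1(v)-P^n1(w)|
&\le C|v\wedge w|^{1/2}\sum_{j<n}N_{n-j-1}(1)
\sum_{|\al|=j}|B_\al v|^{-3/2}|B_\al w|^{-1/2}\\
&\le C|v\wedge w|^{1/2}\sum_{j<n}N_{n-j-1}(1)N_j(2)
\le C\kappa^n|v\wedge w|^{1/2}.
\end{align*}
Since $\max P^n1\ge\Lambda^n$, we have $P^n1\ge\Lambda^n/2$ on an arc of
length $c(\Lambda/\kappa)^{2n}$. Hence
$\Lambda_q\ge\Lambda(\Lambda/\kappa)^{2/q}$. By \eqref{numbers}, this exceeds
the second term in \eqref{up}. So $\Lambda'\ge\Lambda(\Lambda/\kappa)^{2/q}$
for $q=2,4,8,\dots$, and $\Lambda'=\Lambda$.

Let $\pi_s$ be the three unitary terms of $P$, and let
$I_s=\{|M_sv|^2<3\}$. Up to finite sets, the $I_s$ partition $\PP$. By
\eqref{next}, so do the images $B_s(I_s^c)=\{|M_sv|^2\ge7\}$. Therefore
\[
\Big\|\sum_s1_{I_s}\pi_sf\Big\|_2^2=\sum_s\|1_{B_sI_s}f\|_2^2=2\|f\|_2^2,
\qquad
\Big\|\sum_s1_{I_s^c}\pi_sf\Big\|_2^2\le2\sum_s\|1_{B_sI_s^c}f\|_2^2
=2\|f\|_2^2 ,
\]
and $\Lambda\le2\sqrt2$.

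A theorem of Lotz and Mart\'inez (see \cite[Theorem 2.1]{Gl}) says the
following. Let $R$ be a positive operator on $L^2$ of spectral radius at most
one, and let $\mathcal B$ be the positive part of the unit ball. If
$R^n\mathcal B\subset\eta\mathcal B+[0,u]$ for some $n$, some $\eta<1$ and
some $0\le u\in L^2$, then $R$ has essential spectral radius less than one. By
Lemma~\ref{hecke} this applies to $R=P/\Lambda$.

The trace of $B_0B_1B_2$ is $10/\sqrt{27}$. This lies in $(0,2)$ and is not an
algebraic integer, so the product is conjugate to an irrational rotation. All
its powers are ergodic on $\PP$, and hence all powers of $R$ are irreducible.
The Perron--Frobenius theorem for irreducible quasi-compact operators
\cite[V.5]{Sc} shows that $1$ is an algebraically simple eigenvalue of $R$
with strictly positive projection, and that the peripheral eigenvalues are
roots of unity. As $1$ is also simple for each power of $R$, there is no other
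peripheral eigenvalue.
\end{proof}

\subsection{Proof of the lower bound in \eqref{llt}}
For $B\in SL_2(\RR)$ with $\|B\|=e^\ell>1$, the substitution $y=\log|Bv|$
gives Mehler's formula
\begin{equation}\label{mehler}
\Psi(\ell):=\int_\PP\frac{\psi(\log|Bv|)}{|Bv|}\,dv
=\frac{2e^{-\ell}}\pi\int_{-\ell}^{\ell}
\frac{\psi(y)\,dy}{\sqrt{(1-e^{2y-2\ell})(1-e^{-2y-2\ell})}}
\end{equation}
for bounded continuous $\psi$. In particular,
$\Phi_n(\tau)=\int P_{1+i\tau}^n1\,dv$ is real and even for $\tau\in\RR$. By
Lemma~\ref{L2} and analytic perturbation theory, there are $\varepsilon>0$ and
$\rho<\Lambda$ such that
\[
\Phi_n(\tau)=b(\tau)\mu(\tau)^n+O(\rho^n),\qquad|\tau|\le\varepsilon,
\]
with $b,\mu$ analytic, $b(0)>0$ and $\mu(0)=\Lambda$. For small $\tau$ we have
$\mu=\lim\Phi_{n+1}/\Phi_n$, so $\mu$ and $b$ are real and even. After
shrinking $\varepsilon$, we have $b\ge c$ and
$\mu(\tau)\ge\Lambda e^{-C\tau^2}$.

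Let $\chi\ge0$ be smooth, even, supported in $[-\varepsilon,\varepsilon]$ and
equal to one near zero. Choose
$\psi(y)=\int(\tau^2+|\tau|^3)\chi(\tau)e^{-i\tau y}d\tau$. For large $n$,
\[
\sum_{|\om|=n}\Psi(\log\|B_\om\|)
=\int(\tau^2+|\tau|^3)\chi(\tau)\Phi_n(\tau)\,d\tau\ge c\,n^{-3/2}\Lambda^n .
\]
On the other hand, $\int\psi=0$, and integration by parts gives
$\psi(y)=12y^{-4}+O(|y|^{-5})$. Replacing the square root in \eqref{mehler} by
$1$ changes the last integral by $O(\ell^{-4})$. That integral is therefore
$-8\ell^{-3}+O(\ell^{-4})$. So the bounded function $\Psi$ is negative beyond
some $\ell_0$. It follows that at least $c\,n^{-3/2}\Lambda^n$ words of length
$n$ have $\|B_\om\|\le e^{\ell_0}$. This completes the proof of
Theorem~\ref{proj}.\qed

\section{Proofs of the main results}

\subsection{Reduction to a tail estimate}
We return to a general Kusuoka measure, and put
\[
\delta(m,n)=\sup_{k\ge0}\|(I-E_{k+n})L^mE_{m+k}\|_{L^2\to L^2},\qquad
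D_m=1+\sum_{n\ge0}\gamma^{-n}\delta(m,n).
\]

\begin{lemma}\label{tail}
\begin{enumerate}
\item[(i)] If $D_1<\infty$, then $L$ is bounded on $L^2_\gamma$, and
$\|L^m(I-E_m)\|_\gamma\le C\gamma^mD_m$.
\item[(ii)] Suppose that $L$ is bounded on $L^2_\gamma$. Then
$W\subset L^2_\gamma$, and the spectrum contains $\{|z|\le\gamma\}$. If
moreover $\|L^m(I-E_m)\|_\gamma\le C\rho^m$, then the essential spectral radius
lies in $[\gamma,\rho]$, and the spectrum agrees with $\sigma(L|_W)$ in
$\{|z|>\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=f^{(m+k)}$ with $k\ge0$. By duality $(L^mf)^{(j)}=0$ for $j<k$. Also
$\|(L^mf)^{(k)}\|_2\le\|f\|_2$ and
$\|(L^mf)^{(k+n+1)}\|_2\le\delta(m,n)\|f\|_2$. Hence
$\|L^mf\|_\gamma\le C\gamma^mD_m\|f\|_\gamma$. Now sum over $k$.

(ii) We have $g_\al=L^{|\al|}1_\al\in L^2_\gamma$. For large $m$ the rank of
$E_m$ exceeds $\dim W$, so $L$ has a non-zero null vector $f\in L^2_\gamma$.
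The functions $f\circ T^j$ are orthogonal, and
$\|f\circ T^j\|_\gamma\le C\gamma^{-j}$ by \eqref{norm}. For $|z|<\gamma$, the
sum $\sum_jz^jf\circ T^j$ is therefore an eigenfunction with eigenvalue $z$.
Finally, $L^mE_m$ has range in $W$, so $L$ has spectral radius at most $\rho$
on $L^2_\gamma/W$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Clearly (c) implies (b). If (c) holds and $\nu$ is mixing, then $L^m\to E_0$
on $W$, which gives a spectral gap. Conversely, a spectral gap implies mixing.
It remains to prove that (a) implies (c) and that (b) implies (a).

Fix a word $u$ for which $A_u$ has the least non-zero rank. If all $A_s$ are
invertible, take the empty word. Every $A_\al$ is either zero or injective on
$H_u=\ran A_u$. Put
\[
\V_u=L_u\V=\{\phi_F:\ran F\subset H_u\},\qquad Y=\{g_u>0\}.
\]
Since $\V$ is finite dimensional and $|L_uf|\le\|f\|_\infty g_u$, we have
\begin{equation}\label{dom}
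|v|\le C\|v\|_1\,g_u,\qquad v\in\V_u .
\end{equation}

\subsubsection{Condition (a) implies (c)}
For $v=\phi_F$ with $F\ge0$, and for $e\in\V$, put
\[
R_n^ve=1_{\{E_nv>0\}}\Big(e-\frac{E_ne}{E_nv}\,v\Big),\qquad
\eta_n=\sup_{v,e}\frac{\|R^v_ne\|_1}{\|e\|_1}.
\]
On each cylinder of length $n$, the integral of $|R_n^ve|$ is at most twice
that of $|e|$. If $|\om|=j$, then
\begin{equation}\label{cocycle}
L_\om R^v_{j+n}e=R_n^{L_\om v}L_\om e=R_n^{L_\om v}L_\om R_j^ve .
\end{equation}
Indeed, all three terms vanish if $L_\om v=0$. Otherwise the first equality
follows from the definition, and the second holds because $L_\om R_j^ve$
differs from $L_\om e$ by a multiple of $L_\om v$. In particular
$L_\om R_j^ve\in\V$. Summing $L^1$ norms over $\om$ gives
$\eta_{j+n}\le\eta_j\eta_n$.

We claim that $\eta_n\to0$. First suppose that $\ran F\subset H_u$, that
$e\in\V_u$, and that $\|v\|_1=\|e\|_1=1$. The measures $\nu_h$ with
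$0\ne h\in H_u$ all have the same support. By (a), their densities are positive
on the same set, which must be $Y$ up to a null set. So $v>0$ almost
everywhere on $Y$. These functions $v$ form a compact subset of $L^\infty$,
and hence $\nu(Y\cap\{v<2\tau\})\to0$ uniformly as $\tau\to0$. Let
$\varepsilon_n$ be the $L^1$ norm of $I-E_n$ restricted to $\V$. It tends to
zero by martingale convergence. Treating the sets $\{E_nv\ge\tau\}$ and
$\{E_nv<\tau\}$ separately, and using that $e$ is bounded and vanishes off
$Y$, we get
\[
\|R_n^ve\|_1\le C\big(\varepsilon_n/\tau+\nu(Y\cap\{v<2\tau\})\big),
\qquad0<\tau<1 .
\]
So the supremum $\eta_n'$ over these special pairs tends to zero.

For general $v,e$, apply \eqref{cocycle} to the words $\om$ of length at most
$n$ that end with their first occurrence of $u$. This gives
\[
\eta_{2n}\le\sup_{j\ge n}\eta_j'
+C\,\nu\{x: u\text{ does not occur in }[x]_n\},
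\]
which tends to zero by ergodicity. The claim follows, and so
$\theta:=\lim_n\eta_n^{1/2n}<1$.

Let $|\al|=m$ and $|\be|=k$. Then $L^m1_{\al\be}=1_\be g_\al$. By
\eqref{cocycle} with $v=1$,
\[
\|(I-E_{k+n})L^m1_{\al\be}\|_1=\|R_n^{g_\be}g_{\al\be}\|_1
\le\eta_n\,\nu(\al\be).
\]
Thus $(I-E_{k+n})L^mE_{m+k}$ has norm at most $\eta_n$ on $L^1$, and at most
$2$ on $L^\infty$. By interpolation, $\delta(m,n)\le\sqrt{2\eta_n}$. For
$\gamma>\theta$ the sequence $D_m$ is bounded, and Lemma~\ref{tail} gives (c).

\subsubsection{A decomposition into classes}
Let $U=L_uW\subset\V_u$. Let $\Sigma$ be the semigroup of words $\xi$ that end
in $u$ and satisfy $A_\xi H_u\ne0$. For $\xi\in\Sigma$, the map $A_\xi$ has
range $H_u$ and is a bijection of $H_u$. So $L_\xi$ is a bijection of $\V_u$
and of $U$, and $\{g_\xi>0\}=Y$. All other words ending in $u$ annihilate
$\V_u$. For almost every $x\in Y$, we have $[x]_n\in\Sigma$ infinitely often.

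The semigroup $\Sigma$ acts irreducibly on $U$. Indeed, for $0\ne v\in U$, the
span of all $L_\al v$ is $L$-invariant and contains a function with non-zero
integral. By the mean ergodic theorem it contains $1$, so it equals $W$. Now
apply $L_u$.

Among the non-zero subspaces of $U$ with finite $\Sigma$-orbit, choose one of
least dimension, and let $V_1,\dots,V_p$ be its orbit. These spaces are
permuted transitively and span $U$. By minimality, any two of them intersect
trivially.

\begin{lemma}\label{classes}
Up to a null set, there is a partition $Y=X_1\cup\dots\cup X_p$ such that the
functions in $V_j$ vanish off $X_j$. Each $V_j$ contains a non-zero $\phi_F$
with $F\ge0$.
\end{lemma}

\begin{proof}
Put $\hat g_n=g_{[x]_n}/\nu([x]_n)$. For almost every $x$, martingale
convergence gives
\[
\Big\|\frac{L_{[x]_n}v}{\nu([x]_n)}-v(x)\hat g_n\Big\|_1
=\frac1{\nu([x]_n)}\int_{[x]_n}|v-v(x)|\,d\nu\to0\quad\text{for all }v\in\V.
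\]
For typical $x\in Y$, pass to a subsequence along which $[x]_n\in\Sigma$
induces a fixed permutation $\pi$, and $\hat g_n\to\phi_F$ with $F\ge0$ and
$\|\phi_F\|_1=1$. If $v\in V_j$ and $v(x)\ne0$, then $\phi_F\in V_{\pi j}$.
This can happen for only one $j$. It does happen for one, since $g_u\in U$.
We put $x$ in that $X_j$. The last assertion follows by transitivity.
\end{proof}

We finish the proof by showing that $p=1$ implies (a), and that $p\ge2$
contradicts (b).

\subsubsection{The case of one class}
Let $p=1$, so that no proper non-zero subspace of $U$ has a finite orbit. Let
$z(x)\in\V_u^*$ be evaluation at $x$. It is non-zero exactly on $Y$. For a
subspace $D\subset\V_u^*$ put $Y_D=\{x\in Y:z(x)\in D\}$. Let $\ell$ be the
least dimension of a subspace with $\nu(Y_D)>0$, and from now on consider only
subspaces of dimension $\ell$. The sets $Y_D$ are then disjoint up to null
sets. For $\xi\in\Sigma$ we have $L_\xi^*z(x)=g_\xi(x)z(\xi x)$, and hence
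\begin{equation}\label{equiv}
L_\xi(1_{Y_D}f)=1_{Y_{\xi D}}L_\xi f,\qquad\text{where }
\xi D=(L_\xi^*)^{-1}D .
\end{equation}

Take $D$ with $\nu(Y_D)>0$. By martingale convergence there are
$\xi_n\in\Sigma$ with $\nu(Y_D\mid\xi_n)\to1$. By \eqref{equiv}, the uniformly
bounded probability densities $g_{\xi_n}/\nu(\xi_n)\in U$ give $Y_{\xi_nD}$
mass tending to one. So $\nu(Y_{\xi_nD})\ge c$ for large $n$, and $\xi_nD$
takes only finitely many values. A subsequential limit gives a non-zero
element of
\[
U_{D'}=\{v\in U:v=0\text{ off }Y_{D'}\}
\]
for some $D'$. The non-zero spaces of this form are linearly independent, so
there are finitely many. By \eqref{equiv}, $\Sigma$ permutes them. Hence
$U_{D'}=U$. As $g_u\in U$, we get $Y=Y_{D'}$ up to a null set, and so
$D'=\V_u^*$. By the choice of $\ell$, every non-zero function in $\V_u$ is
therefore non-zero almost everywhere on $Y$.

Now let $h\in H$. Almost every point of $\supp\nu_h$ lies in a cylinder $\xi$
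that ends in $u$ and has $A_\xi h\ne0$. The function $L_\xi\phi_{hh^*}$ is a
non-zero element of $\V_u$, so it is positive almost everywhere on
$Y\supset\{g_\xi>0\}$. This means that $\phi_{hh^*}>0$ almost everywhere on
$\xi$, which proves (a).

\subsubsection{The case of several classes}
Let $p\ge2$. We shall prove that
\begin{equation}\label{nodecay}
\limsup_{m\to\infty}\delta(m,m)>0 .
\end{equation}
This rules out (b). Indeed, if $f=E_{m+k}f$ and
$\|(I-E_{k+m})L^mf\|_2\ge c\|f\|_2$, then
\[
\|(I-E_m)L^mf\|_\gamma\ge c\gamma^{-m-k}\|f\|_2\ge c(1-\gamma)\|f\|_\gamma .
\]
But if $L$ is quasi-compact, then $L^m=L^m\Pi+o(1)$ for a spectral projection
$\Pi$ of finite rank. The operators $L^m\Pi$ are uniformly bounded, since $L$
contracts $L^2$. Also $I-E_m\to0$ on the range of $\Pi$. So
$\|(I-E_m)L^m\|_\gamma\to0$.

The idea behind \eqref{nodecay} is to find a word $\be$ that points to the
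wrong class, by just as much as $m$ typical symbols can correct. Put
$v_j=g_u1_{X_j}\in V_j$ and
\[
a_j(\xi)=\int_\xi v_j\,d\nu=\|L_\xi v_j\|_1,\qquad r_j(\xi)=a_j(\xi)/a_1(\xi).
\]
By \eqref{dom}, $a_j(\xi)\asymp\|L_\xi|_{V_j}\|$. Let $\Sigma_0\subset\Sigma$
consist of the words that fix every $V_j$. For $\xi,\xi'\in\Sigma_0$ we have
\begin{equation}\label{sub}
a_j(\xi)=\nu(u\xi X_j)>0,\qquad a_j(\xi\xi')\le Ca_j(\xi)a_j(\xi'),
\end{equation}
where $\al X_j=\{\al x:x\in X_j\}$.

\emph{Step 1: connecting words.} There is a finite set $J\subset\Sigma_0$ such
that, for all $\xi,\xi'\in\Sigma_0$, some $\iota\in J$ satisfies
\begin{equation}\label{super}
a_j(\xi\iota\xi')\ge c\,a_j(\xi)a_j(\xi')\qquad\text{for all }j .
\end{equation}
To see this, let $G$ be the Zariski closure of $\{L_\xi|_U:\xi\in\Sigma\}$ in
$GL(U)$, which is a group. Its identity component $G^0$ has finite index. It
preserves each $V_j$, and acts irreducibly there by minimality. For non-zero
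$K_j,K_j'\in\operatorname{End}V_j$, each condition $K_j'gK_j\ne0$ thus defines
a non-empty Zariski open subset of the irreducible variety $G^0$. The
intersection of these sets is non-empty and open in $G$, so it contains some
$L_\iota$. Compactness of the set of tuples with $\|K_j\|=\|K_j'\|=1$ gives
\eqref{super}.

\emph{Step 2: words that identify the class.} There is $c_0>0$ such that, for
every $\tau>0$, there are arbitrarily large $m$ and sets
$\mathcal G\subset\Sigma_0\cap S^m$ with
\begin{equation}\label{good}
\sum_{\al\in\mathcal G}a_1(\al)\ge c_0,\qquad
r_j(\al)\le\tau\quad(\al\in\mathcal G,\ j\ne1).
\end{equation}
Indeed, $r_j([x]_n)\to0$ almost everywhere on $X_1$. By ergodicity,
$\sum_{\xi\in\Sigma\cap S^n}a_1(\xi)$ has the Ces\`aro limit
$\nu(u)\|v_1\|_1>0$. So it suffices to keep the words inducing one suitable
permutation, and to append a fixed word of $\Sigma$ inducing its inverse. This
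changes each $a_j$ by a bounded factor.

\emph{Step 3: a misleading word.} Exchanging the roles of $1$ and $2$ in
Step~2, we find $\xi\in\Sigma_0$ with $r_2(\xi)$ as large as we please. Put
$\be_0=\xi$ and $\be_{N+1}=\be_N\iota_N\xi$, with $\iota_N$ given by
\eqref{super}. For a suitable fixed $\xi$,
\[
r_2(\be_N)\to\infty,\qquad r_j(\be_{N+1})\le Cr_j(\be_N).
\]
From now on, constants do not depend on $\tau$, $m$ or $N$. Take $\mathcal G$
as in \eqref{good}, weight its words by $a_1$, and let
\[
\mathcal G_N=\{\al\in\mathcal G:\max_{j\ne1}r_j(\al)r_j(\be_N)\ge1\}.
\]
For small $\tau$ the set $\mathcal G_0$ is empty, while
$\mathcal G_N=\mathcal G$ for large $N$. Fix the first $N$ for which
$\mathcal G_N$ carries at least half the weight of $\mathcal G$. Then
$\mathcal A=\mathcal G\setminus\mathcal G_{N-1}$ also carries at least half,
and
\begin{equation}\label{past}
a_j(\al)a_j(\be_N)\le Ca_1(\al)a_1(\be_N)\qquad
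(\al\in\mathcal A,\ 1\le j\le p).
\end{equation}

For each $\om\in\mathcal G_N$, choose by \eqref{super} a word $\iota'$
connecting $\be_N$ to $\om$. Then choose a word $\iota$ that connects $\al$ to
$\be_N\iota'\om$ for at least a fraction $1/|J|$ of $\mathcal A$, by weight.
One pair $(\iota,\iota')$ serves a set $\Omega\subset\mathcal G_N$ of weight at
least $c$. With $\be=\iota\be_N\iota'$ we have, for $\om\in\Omega$ and all $j$,
\begin{equation}\label{future}
a_j(\be\om)\ge c\,a_j(\be_N)a_j(\om),\qquad
\sum_{\al\in\mathcal A}a_1(\al\be\om)\ge c\,a_1(\be\om).
\end{equation}

\emph{Step 4: the test function.} Let $k=|u\be|$ and
$f=\sum_{\al\in\mathcal A}1_{u\al\be}$. Then $f=E_{m+k}f$, and
$\|f\|_2^2\le Ca_1(\be_N)$ by \eqref{sub} and \eqref{past}. Let
$\om\in\Omega$. Since each $\al$ ends in $u$, the average of $L^mf$ over the
set $u\be\om X_j$ is
\[
\sum_{\al\in\mathcal A}a_j(\al\be\om)\big/a_j(\be\om).
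\]
For $j=1$ this is at least $c$, by \eqref{future}. For $j\ne1$ it is at most
$C\tau$, by \eqref{sub} and \eqref{good}. Fix $\tau$ so small that these
averages differ by at least $c/2$. By \eqref{future} and the definition of
$\mathcal G_N$, the set $u\be\om X_j$ has measure at least
$c\,a_1(\be_N)a_1(\om)$, both for $j=1$ and for some $j\ne1$. The cylinder
$u\be\om$ has length $k+m$, so
\[
\int_{u\be\om}|(I-E_{k+m})L^mf|^2\,d\nu\ge c\,a_1(\be_N)a_1(\om).
\]
Summing over $\Omega$ gives $\delta(m,m)\ge c$. This proves \eqref{nodecay}
and Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}}
(i) If $F\ge0$ and $h\in\ran F$, then $\phi_{hh^*}\le C\phi_F$. So $p\ge2$
would give two mutually singular energy measures, by Lemma~\ref{classes}.
Hence $p=1$, and (a) holds.

If $\nu$ is not mixing, then some power $T^\ell$ is not ergodic
\cite[Theorem 5]{Mo1}. Let $N$ be a $T^\ell$-invariant set with $0<\nu(N)<1$.
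For typical $x\in N$, any limit of $g_{[x]_{\ell n}}/\nu([x]_{\ell n})$ is a
non-zero $\phi_F$ with $F\ge0$ that vanishes off $N$. The same argument applies
to $\X\setminus N$, and we again obtain a singular pair.

Finally, suppose that $\nu_h\perp\nu_{h'}$ with $h,h'\ne0$. Almost everywhere,
$Zh=0$ or $Zh'=0$. So $\phi_F=0$ for $F=hh'^*+h'h^*\ne0$, and \eqref{irred}
fails.

(ii) Here $\nu$ is mixing by \cite[Theorem 3]{Mo1}, and $u$ is empty. If
$p\ge2$, the subspaces $H_j=\{h:Zh=0\text{ a.e.\ off }X_j\}$ are proper, and
they are non-zero by Lemma~\ref{classes}. If $L_sV_j=V_i$, then $L_s1_{X_j}$
vanishes off $X_i$, and so $A_sH_j\subset H_i$. This contradicts the
hypothesis.\qed

\subsection{Proof of Theorem~\ref{bounded}}
Let $e_1,e_2$ be the first two right singular vectors of $A_\al$. Since
$Z\ge0$ has trace one,
$\|Z-e_1e_1^*\|_{HS}^2\le2\Tr\big(Z(I-e_1e_1^*)\big)$. The integral of the
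right side over $\al$ is at most $2\sigma_2(A_\al)^2$. Hence
\begin{equation}\label{var}
\int_\al|\phi_F-E_{|\al|}\phi_F|^2\,d\nu\le2\|F\|_{HS}^2\,\sigma_2(A_\al)^2 .
\end{equation}
Let $f=E_{m+k}f$. On a cylinder $\be$ of length $k$ we have $L^mf=\phi_F$,
where $F=\sum_{|\al|=m}f(\al\be)A_\al A_\al^*$. By Cauchy--Schwarz,
\[
\|F\|_{HS}^2\le C\Big(\sum_\al|f(\al\be)|^2\nu(\al\be)\Big)
\sum_\al\frac{\|A_\al\|^4}{\|A_\be A_\al\|^2}.
\]
Applying \eqref{var} to the cylinders $\be\om$ with $|\om|=n$, and summing, we
obtain
\begin{equation}\label{key}
\delta(m,n)^2\le C\sup_\be
\Big(\sum_{|\al|=m}\frac{\|A_\al\|^4}{\|A_\be A_\al\|^2}\Big)
\Big(\sum_{|\om|=n}\sigma_2(A_\om A_\be)^2\Big).
\end{equation}
For $m=1$ the two factors are at most $C\|A_\be\|^{-2}$ and
$\|A_\be\|^2\Theta_n$. So $\delta(1,n)^2\le C\Theta_n$, and Lemma~\ref{tail}
gives the first assertion.

Now let $\dim W=d(d+1)/2$. Then $W=\V$ and $\|\phi_F\|_1\asymp\|F\|$. For
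$F=e_1e_2^*+e_2e_1^*$ and any real $b$, \eqref{branch} gives
\[
\int_\al|\phi_F-b|\,d\nu\ge c\|A_\al(F-bI)A_\al^*\|
\ge c\|A_\al\|\sigma_2(A_\al).
\]
By Cauchy--Schwarz, $\int_\al|\phi_F-b|^2d\nu\ge c\,\sigma_2(A_\al)^2$.
Expanding $\phi_F$ in a fixed basis $(w_i)$ of $W$ and summing over $\al$, we
get $\sum_i\|w_i-E_nw_i\|_2^2\ge c\,\Theta_n$. If $L$ is bounded, then
$w_i\in L^2_\gamma$, and \eqref{norm} gives
$\sum_n\gamma^{-n}\Theta_n^{1/2}<\infty$.\qed

\subsection{Proof of Theorem~\ref{gasket}}
We have $\Theta_n=5^{-n}\sum_{|\om|=n}\|B_\om\|^{-2}$. So Theorem~\ref{proj}
gives $\theta_*=\sqrt{\Lambda/5}$ and the stated bounds. It also gives
$\theta_*^{-n}\Theta_n^{1/2}\ge c\,n^{-3/4}$. By Theorem~\ref{bounded}, $L$ is
therefore bounded on $L^2_\gamma$ exactly when $\gamma>\theta_*$. For the
spectral gap we need the dependence of \eqref{key} on $m$.

\begin{lemma}\label{twosided}
For $1\le t\le2$,
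\[
\delta(m,n)^2\le C\,5^{-n}N_n(t)\sum_{j=0}^m(j+1)^6\,5^{-j}N_j(4-t).
\]
\end{lemma}

\begin{proof}
The product in \eqref{key} does not change when $A_\be$ is replaced by
$B_\be$. Let $b=\|B_\be\|$, and choose unit vectors $v,w$ with $B_\be v=bw$.
Then
\[
\sigma_2(A_\om B_\be)^2=5^{-n}\|B_\om B_\be\|^{-2}
\le5^{-n}\|B_\om B_\be\|^{-t}\le5^{-n}b^{-t}|B_\om w|^{-t}.
\]
Put $a=1-t/2$. Since $\|B_\be A_\al\|$ is at least both $b|A_\al^*v|$ and
$\|A_\al\|/b$, we have
$\|B_\be A_\al\|^2\ge b^{-t}|A_\al^*v|^a\|A_\al\|^{2-a}$. The powers of $b$
cancel, and transposition only reverses words. Hence
\[
\delta(m,n)^2\le C\,5^{-n}N_n(t)\,\sup_v\sum_{|\al|=m}\|A_\al\|^2
\Big(\frac{\|A_\al\|}{|A_\al v|}\Big)^a .
\]

Fix $v$ and $\al$. Let $\al[i]$ be the prefix of length $i$, and put
$x_i=|B_{\al[i]}v|^{-2}$. Write $B_{\al[i]}v^\perp=y_iB_{\al[i]}v+w_i$ with
$w_i\perp B_{\al[i]}v$. The determinant is one, so
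$|w_i|=x_i|B_{\al[i]}v|$. Since $\|B_s\|\|B_s^{-1}\|=3$, we have
$|y_{i+1}-y_i|\le3x_i$. Choose $j\le m$ to maximise $(j+1)^2x_j$. Then, for
every $i\le m$,
\[
\frac{\|A_{\al[i]}\|}{|A_{\al[i]}v|}\le C\sum_{l\le i}x_l\le C(j+1)^2x_j .
\]
The case $i=j$ gives $\|A_{\al[j]}\|^2\le C(j+1)^45^{-j}x_j$. Writing
$\al=\al[j]\al'$ and using the case $i=m$, we find that the term indexed by
$\al$ is at most
\[
C(j+1)^6\,5^{-j}x_j^{1+a}\,\|A_{\al'}\|^2 .
\]
Now sum over $\al'$, $\al[j]$ and $j$, using $\sum_{\al'}\|A_{\al'}\|^2\le2$
and $2+2a=4-t$.
\end{proof}

Let $\gamma>\theta_*$, so that $\lambda(1)<5\gamma^2$, and put
$\rho=\max\{\gamma,0.795\}$. We claim that some $t\in[1,2]$ satisfies
\begin{equation}\label{choice}
\lambda(t)<5\gamma^2,\qquad \gamma^2\lambda(4-t)<5\rho^2 .
\end{equation}
If $\lambda(2)<5\gamma^2$, take $t=2$. Otherwise, by continuity, we can make
$\lambda(t)$ less than $5\gamma^2$ and as close to it as we like. The second
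inequality then holds, because log-convexity gives
\[
\lambda(t)\lambda(4-t)\le\lambda(1)\lambda(3)\le2\sqrt2\cdot5.58
<25\cdot0.795^2 .
\]
By Lemmas~\ref{tail} and~\ref{twosided} and by \eqref{choice},
\[
\|L^m(I-E_m)\|_\gamma^2\le C\gamma^{2m}\sum_{j\le m}(j+1)^65^{-j}N_j(4-t)
\le C\rho^{2m}.
\]
Lemma~\ref{tail}(ii) and Example~\ref{exSG} now give the assertions about the
spectrum, and with them the lower bound in \eqref{rate}.

Finally, for $1\le j\le m$, the function $L^jf^{(j)}$ lies in $W$ and has mean
zero. Hence
\[
\|L^mf^{(j)}\|_\gamma=(4/5)^{m-j}\|L^jf^{(j)}\|_\gamma
\le C(4/5)^{m-j}\|f^{(j)}\|_2
=C(4/5)^{m-j}\gamma^j\|f^{(j)}\|_\gamma .
\]
Summing over $j$, and using $\rho\le\max\{\gamma,4/5\}$, we obtain the upper
bound in \eqref{rate}.\qed

\end{document}
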